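\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CC{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}

\title[Equations over Finite Nilpotent Rings]{Solving Equations over Finite
Nilpotent Rings via Divided Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the range of a polynomial over a fixed finite nilpotent ring
can be found deterministically in almost linear time if the polynomial is
given as a sum of monomials. For an arbitrary polynomial $f$ in $n$
variables over a ring of nilpotency class $\ell$ we obtain the bound
$O(\|f\|n^{\ell-2})$, which is beyond the reach of universal test sets, and
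the bound $O(\|f\|^{3\ell/4+1})$ if the size of the ring has no prime factor
below $\ell$. The proofs rest on an elimination procedure for systems of
congruences.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a fixed finite ring. The equation solvability problem over $R$
asks whether a given polynomial $f$ in $n$ non-commuting variables has a
root. More generally, one may ask for the whole range of $f$. The cost is
measured in terms of the length $\|f\|$ of the input. If $R$ is not
nilpotent, the method of Burris and Lawrence \cite{BL} shows that
solvability is NP-complete. If $R$ is nilpotent, the problem is in P, and
the question is how small the exponent can be made.

Suppose that $R$ has size $m$ and nilpotency class $\ell$, so that
$\ell-1\le\log_2m$. The first polynomial algorithm is due to Horv\'ath
\cite{Horvath}, whose exponent comes from Ramsey theory. F\"oldv\'ari
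\cite{Foldvari} obtained the exponent $m^{2\log m}\log^5m$, and K\'arolyi and
Szab\'o \cite{KS} reached the running time $O(\|f\|n^{m\log m})$ by
evaluating $f$ on a test set of size $O(n^{(\ell-1)m})$. Aichinger
\cite{Aichinger} carried their method over to supernilpotent algebras.
Kawa{\l}ek and Krzaczkowski \cite{KK} improved his exponent, and also gave a
\emph{randomized} algorithm that runs in linear time. For rings of prime
characteristic, Viola's pseudorandom generator \cite{Viola} yields a test set
of size $O(n^{\ell-1})$. A test set that serves all polynomials cannot be
smaller (Remark~\ref{testsets}), so this approach ends at the running time
$\|f\|n^{\ell-1}$.

There has been recent progress on the easier task of recognizing the zero
polynomial. Chukhin, Gajulapalli, Golovnev and Mihajlin \cite{CGGM} test a
circuit of size $s$ and degree $d$ over a fixed finite field in time
$O(sn^{d-1})$. Sheshadri \cite{Sheshadri} obtains an exponent $o(d)$ over the
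integers, by a method that depends on positivity and leaves finite
characteristic open.

Here we give deterministic algorithms that pass the limit of test sets. If
$f$ is a sum of monomials, we find its range in time
$O(\|f\|^{1+\varepsilon})$ for every $\varepsilon>0$. Thus the exponent does
not depend on the ring, and it is optimal up to $\varepsilon$. For arbitrary
$f$ we replace the exponent $m\log m$ of \cite{KS} by $\ell-2$. If no prime
smaller than $\ell$ divides $m$, we also get the bound
$O(\|f\|^{3\ell/4+1})$, which for large $\ell$ can be less than the cost of
multiplying out $f$. These statements make up Theorem~\ref{main}. We do not
achieve almost linear time for arbitrary $f$; Remark~\ref{open} describes an
obstacle.

We write the indicator of the solution set as a polynomial in a bounded
number of auxiliary polynomials. By differentiating its leading part we
either find a solution or eliminate one of the auxiliary polynomials. This
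scheme is modelled on the regularization of polynomials by Green and Tao
\cite{GT}, made algorithmic in \cite{BHT}, and on the use of derivations by
Erman, Sam and Snowden \cite{ESS}. Binomial coefficients handle prime power
moduli, as in Wilson's work \cite{Wilson}. The main new point is a choice of
derivatives that keeps all the auxiliary polynomials sparse.

\section{Terminology}\label{sec:term}

\noindent
{\sl Polynomials.} \
We follow the conventions of \cite{KS}. A polynomial $f$ over $R$ is an
expression built from the variables $x_1,\dots,x_n$ and elements of $R$ by
addition, negation and multiplication, and $\|f\|$ is the number of
operations in it. We view $f$ as a tree with at most $\|f\|+1$ leaves. We
assume that $n,\|f\|\ge1$ and that every variable occurs, so
$n=O(\|f\|)$. A monomial is a product of variables and constants, possibly
negated, and $f$ is \emph{standard} if it is a sum of monomials. To
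\emph{find the range} of $f$ means to list its values, each with a
substitution that produces it. The nilpotency class of $R$ is the least
$\ell$ such that all products of $\ell$ elements vanish.
\medskip

\noindent
{\sl The computational model.} \
All algorithms are deterministic and run on a random access machine with
words of logarithmic length. Implied constants may depend on $R$ and on every
parameter that is declared fixed. An explicitly given polynomial of bounded
degree in commuting variables $z=(z_1,\dots,z_N)$ is stored as a list of
terms. Like terms are collected by radix sort, in time linear in $N$ plus the
length of the list.
\medskip

\noindent
{\sl Forms and lifts.} \
Fix a prime $p$, and let $\cO$ be the ring of rationals with denominator
prime to $p$. Congruences are modulo $p$ unless another modulus is shown. For
a tuple $y$ and a tuple $e$ of nonnegative integers put
\[
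y^{[e]}=\prod_i\frac{y_i^{e_i}}{e_i!},\qquad
\binom ye=\prod_i\binom{y_i}{e_i}.
\]
A \emph{word} is a sequence of indices from $\{1,\dots,N\}$. We write
$\partial_v$ and $\Delta_v$ for the derivative and the forward difference in
$z_v$, and $\partial_W$, $\Delta_W$ for their compositions along a word $W$.

Call $F\in\Q[z]$ \emph{integral} if it maps $\Z^N$ into $\cO$. By Newton's
formula
\[
F=\sum_\mu(\Delta^\mu F)(0)\binom z\mu,
\]
the integral polynomials are the $\cO$-linear combinations of the
$\binom z\mu$. They map $\cO^N$ into $\cO$, so they are closed under
composition.

A \emph{form} of degree $h$ is an $\cO$-linear combination $A$ of the
$z^{[\mu]}$ of degree $h$. Coefficients of forms, and congruences between
forms, always refer to this basis. The \emph{size} $|A|$ is the number of
nonzero coefficients. For every word $W$, the derivative $\partial_WA$ is a
form of size at most $|A|$. The words of length $h$ give the coefficients of
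$A$.

If $F$ is integral of degree at most $h$, then its homogeneous part $A$ of
degree $h$ is a form, and $\Delta_WF=\partial_WA$ for words of length $h$. We
call $F$ a \emph{lift} of $A$. Every form $A$ has a lift $\hat A$, obtained
by replacing each $z^{[\mu]}$ by $\binom z\mu$. If $h<p$, we may take
$\hat A=A$ instead. With either rule, subtracting lifts from the top down
writes any integral polynomial of degree at most $h$ as a constant plus lifts
of forms of degrees $1,\dots,h$.

\section{A result on sparse congruences}\label{sec:sparse}

\noindent
It follows from \cite[Theorem 3.1]{KS} that a solvable system of boundedly
many congruences of bounded degree modulo a fixed prime power has a solution
with boundedly many nonzero coordinates. Trying all such points takes
polynomial time, but the exponent depends on all the parameters. This
dependence can be removed.

\begin{theorem}\label{sparse}
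Fix a power $q$ of $p$, positive integers $k,r$, and $\varepsilon>0$. Let
$F_1,\dots,F_r$ be polynomials of degree at most $k$ in $z_1,\dots,z_N$, each
given as a combination of distinct $\binom z\mu$ with coefficients in
$\{1,\dots,q-1\}$. Let $s\ge N$ bound the total number of terms. Then in time
$O(\min\{s^{1+\varepsilon},N^k\})$ one can find an integer solution of
\begin{equation}\label{system}
F_1(z)\equiv\dots\equiv F_r(z)\equiv0\pmod q
\end{equation}
or decide that there is none.
\end{theorem}

\noindent
We first describe the algebraic part of the algorithm. It works with either
rule for lifts, and will be used again in Section~\ref{sec:rings}.

An \emph{expression} consists of a tuple $A=(A_1,\dots,A_t)$ of forms of
prescribed degrees $k_i\in\{1,\dots,k\}$ and a polynomial
\[
\Psi(y)=\sum_ec_e\binom ye,\qquad c_e\in\{0,\dots,p-1\}.
\]
It represents the function $\Psi(\hat A_1,\dots,\hat A_t)\bmod p$ on $\Z^N$.
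Give $y_i$ the weight $k_i$ and put $\deg e=\sum k_ie_i$. The \emph{degree}
$D$ of the expression is the largest $\deg e$ with $c_e\ne0$, or $0$ if
$\Psi=0$. An exponent $e$ is \emph{leading} if $c_e\ne0$ and $\deg e=D$. The
form $A_i$ is \emph{active} if $e_i>0$ for some leading $e$. Any integral
polynomial in $y$ can serve as $\Psi$ after its coefficients are reduced
modulo $p$, and then $D$ is at most its weighted degree.

By Lucas' theorem, $\binom{y-1}{q-1}$ is congruent to $1$ if $q\mid y$, and
to $0$ otherwise. Write each $F_j$ as a constant plus lifts of forms. Then
\[
\prod_{j=1}^r\binom{F_j-1}{q-1}
\]
becomes an expression with at most $kr$ forms and of degree at most
$kr(q-1)$, which represents the indicator of the solutions of
\eqref{system}. We modify it in \emph{rounds}, without changing the
represented function. If the degree reaches $0$, the function is a known
constant and we are done.

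So let $D\ge1$. A round starts with the choice of a leading exponent $a$, by
a rule to be specified later. Write it as a sum of unit vectors,
\[
a={\bf 1}_{i_1}+\dots+{\bf 1}_{i_u},\qquad k_{i_1}\le\dots\le k_{i_u},
\]
and let $b_j$ be the sum of the first $j$ of them. Note that $u\le D$. For
$0\le j\le u$ define a form of degree $\deg b_j$ by
\[
P_j=\sum_e c_{e+a-b_j}A^{[e]}.
\]
The sum is over those $e\ge0$ for which $e+a-b_j$ is leading, and we say that
these $e$ \emph{occur} in $P_j$. Thus $P_0=c_a$, and $P_u$ is the part of
degree $D$ of $F=\Psi(\hat A_1,\dots,\hat A_t)$.

Starting from the empty word $W_0$, we try to construct words $W_j$ of length
$\deg b_j$, each extending the previous one, such that
\begin{equation}\label{nonzero}
\partial_{W_j}P_j\not\equiv0 .
\end{equation}
If we reach $W_u$, then $(\Delta_{W_u}F)(0)\not\equiv0$, so one of the at
most $2^D$ points that enter this difference solves \eqref{system}. Otherwise
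we stop at some step $j$ and apply Lemma~\ref{eliminate} below. In step $j$
we use the notation
\[
W=W_{j-1},\qquad B=A_{i_j},\qquad h=k_{i_j}.
\]
Then $\partial_WP_j$ is a form of degree $h$, and the possible extensions of
$W$ correspond to its coefficients that are not divisible by $p$.

Iterating the identity
$\partial_vA^{[e]}=\sum_{i:e_i>0}A^{[e-{\bf 1}_i]}\,\partial_vA_i$ gives
\begin{equation}\label{leibniz}
\partial_WA^{[e]}=\sum_\pi A^{[e-\#\pi]}\prod_{Z\in\pi}\partial_ZA_{\pi(Z)}.
\end{equation}
Here $\pi$ runs over the partitions of the positions of $W$ into nonempty
blocks $Z$, each block being marked with an index $\pi(Z)$ such that
$|Z|\le k_{\pi(Z)}$. The vector $\#\pi$ counts how often each index is used,
and we require $\#\pi\le e$.

\begin{lemma}\label{eliminate}
Suppose that $\partial_WP_{j-1}\not\equiv0$, and let $S$ be a form of degree
$h$ with $S\equiv\partial_WP_j$. Then the same function is represented by an
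expression of degree at most $D$ with at most $2^Dt+k+1$ forms. If its degree
is $D$, each of its active forms is one of the following:
\begin{itemize}
\item[(a)] an old active form other than $B$;
\item[(b)] a derivative, of degree less than $h$, of an old active form;
\item[(c)] the form $S$;
\item[(d)] a form $\partial_ZA_i$ of degree $h$, where $k_i>h$, that is a
factor in a term of \eqref{leibniz} for some $e$ occurring in $P_j$, all
other factors of this term being nonzero constants.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $\partial_WP_j$ by \eqref{leibniz}. The factors of degree $0$ are
constants, and we discard the terms in which one of them vanishes. Each
remaining term is a constant times a product of divided powers of forms $A_i$
and $\partial_ZA_i$ of positive degree, where each $A_i$ involved is active.
We treat these forms as distinct symbols. The product has degree $h$, so a
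symbol of degree $h$ must stand alone in it.

The terms containing the symbol $B$ are those in which every block has the
full length $k_{\pi(Z)}$ and $\#\pi=e-{\bf 1}_{i_j}$. By \eqref{leibniz}
applied to $e-{\bf 1}_{i_j}$, their sum is $cB$, where
\[
c=\sum_{e:\,e_{i_j}>0}c_{e+a-b_j}\,\partial_WA^{[e-{\bf 1}_{i_j}]}
=\partial_WP_{j-1}
\]
is a unit of $\cO$. Let $Q$ be the sum of the other terms, so that
$\partial_WP_j=cB+Q$. Replacing each divided power $C^{[i]}$ in $Q$ by
$\binom{\hat C}{i}$ gives a lift $\tilde Q$ of $Q$. Put
$\Theta=c^{-1}(\hat S-\tilde Q)$. Then $\hat B-\Theta$ is a lift of
$c^{-1}(\partial_WP_j-S)$, which equals $pE$ for a form $E$ of degree $h$.
Hence
\begin{equation}\label{relation}
\hat B=\Theta+p\hat E+(\hat L_{h-1}+\dots+\hat L_1+L_0)
\end{equation}
with forms $L_i$ of degree $i$.

Assign a variable to each form of positive degree on the right, with its
degree as weight; the old forms keep their variables. The right side of
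\eqref{relation} becomes $\theta+p\eta+\lambda$, where $\theta,\eta,\lambda$
are integral polynomials of weighted degrees at most $h$, $h$ and $h-1$.
Substitute this for $y_{i_j}$ in $\Psi$. The represented function is
unchanged, and the bounds on the degree and on the number of forms are clear.

From $(1+T)^p\equiv1+T^p$ we get
\[
\binom{\theta+p\eta+\lambda}{i}\equiv
\sum_{i'+pi''+i'''=i}\binom\theta{i'}\binom\eta{i''}\binom\lambda{i'''},
\]
in the sense that the difference is $p$ times an integral polynomial. Every
summand except $\binom\theta i$ has weighted degree less than $hi$. So,
modulo $p$ and up to terms of weighted degree less than $D$, the new
polynomial arises by substituting $\theta$ for $y_{i_j}$ in the leading terms
of $\Psi$. Therefore, if the degree is still $D$, an active form is either of
type (a) or appears in $\Theta$. The forms in $\Theta$ are of types (a)--(d).
\end{proof}

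\noindent
A form that is known to be zero can be removed, as this only deletes terms of
$\Psi$. We call a maximal sequence of rounds with the same degree $D$ a
\emph{phase}.

\begin{lemma}\label{terminate}
Suppose that the active forms carry labels from a finite linearly ordered set
$\mathcal L$, and that in each round the new active forms get smaller labels
than $B$. Then the number of rounds in a phase that starts with $t$ forms is
bounded in terms of $t,k,D$ and $|\mathcal L|$.
\end{lemma}

\begin{proof}
Record the number of active forms with each label, starting from the largest
label. This vector decreases lexicographically in every round. After $i$
rounds its entries are bounded in terms of $i,t,k,D$. The finite sequences of
vectors with these two properties form a finitely branching tree without
infinite paths. By K\"onig's lemma the tree is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
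We use the lifts given by binomial coefficients, store all forms explicitly,
and remove zero forms at once. Consider a phase of degree $D$, and let
$s\ge N$ bound the sizes of the forms at its start. We show that the phase
consists of $O(1)$ rounds, each of which takes time
$O(\min\{s^{1+\varepsilon},N^k\})$. In particular, all forms produced have
size $O(s^{1+\varepsilon})$. There are at most $kr(q-1)$ phases, so the
theorem follows on decreasing $\varepsilon$.

Put $M=\lceil(4D)^{k+1}/\varepsilon\rceil$ and
$\Lambda=\max\{\Lambda_0,\lceil s^{1/M}\rceil\}$, where $\Lambda_0\ge2$ is an
integer constant. We will see that active forms have size at most $s$
throughout the phase, and that Lemma~\ref{terminate} applies to the
lexicographically ordered labels
\[
\bigl(k_i,\lfloor\log_\Lambda|A_i|\rfloor\bigr)\in
\{1,\dots,k\}\times\{0,\dots,M\}.
\]
The resulting bound on the number of rounds, and hence on $t$, does not
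depend on $\Lambda_0$. So we can fix $\Lambda_0$ such that
$\Lambda\ge(D+1)^tD^k$ for every $t$ within this bound.
\smallskip

\noindent
{\sl The choice of the exponent.} \
Put
\begin{equation}\label{weights}
w(e)=\prod_i|A_i|^{e_i},\qquad\beta(e)=\sum_ie_i(4D)^{k_i}.
\end{equation}
Choose a leading exponent $a$ for which $w(a)\Lambda^{\beta(a)}$ is maximal.
If $e$ occurs in $P_j$, then comparing $e+a-b_j$ with $a$ gives
\begin{equation}\label{maximal}
w(e)\Lambda^{\beta(e)}\le w(b_j)\Lambda^{\beta(b_j)}.
\end{equation}

For $\deg e\le D$, let $C_1,C_2,\dots$ list each $A_i$ exactly $e_i$ times.
For a word $V$ define
\[
\nu(e,V)=\sum\prod_l|\partial_{Z_l}C_l|,
\]
where the sum is over all ways of distributing the positions of $V$ among
possibly empty subwords $Z_1,Z_2,\dots$, one for each $C_l$. In each term of
\eqref{leibniz}, the product of the sizes of the factors, taken with
multiplicity, is at most $\nu(e,W)$. Along with \eqref{nonzero} we maintain
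\begin{equation}\label{typical}
\nu(e,W_j)\le\Lambda^{2j}\,w(e)/w(b_j)\qquad\text{whenever }\deg e\le D.
\end{equation}
For $j=0$ this holds with equality.

Consider step $j$. The forms that make up $b_j$ have degree at most $h$, so
\[
2(j-1)+\beta(b_j)\le2(D-1)+D(4D)^h\le(4D)^{h+1}-1.
\]
By \eqref{maximal} and by \eqref{typical} for $j-1$, every $e$ occurring in
$P_j$ satisfies
\begin{equation}\label{key}
\nu(e,W)\le|B|\,\Lambda^{(4D)^{h+1}-1-\beta(e)}.
\end{equation}
The right side is $O(s^{1+\varepsilon})$. Moreover, the product of the sizes
in a term of \eqref{leibniz} is at most $N^h$, because the degrees add up to
$h$. So we can compute $\partial_WP_j$ within the allowed time, by
multiplying out the $O(1)$ terms that have no zero factor. Let $S$ be
obtained by reducing its coefficients to $\{0,\dots,p-1\}$.
\smallskip

\noindent
{\sl The case $|S|\ge|B|/\Lambda$.} \
Here we extend $W$. Every form $C$ satisfies
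$\sum_v|\partial_vC|\le|C|\deg C$. It follows that
$\sum_v\nu(e,Vv)\le D\,\nu(e,V)$ for every word $V$, and therefore
\[
\sum_X\nu(e,WX)\le D^h\nu(e,W),
\]
where $X$ runs over the words of length $h$. For each $e$, fewer than
$D^h|B|/\Lambda^2$ of these words violate the inequality
\begin{equation}\label{good}
\nu(e,WX)\le\Lambda^2\nu(e,W)/|B|.
\end{equation}
There are at most $(D+1)^t$ exponents with $\deg e\le D$, so fewer than
$|B|/\Lambda$ words violate \eqref{good} for some $e$. On the other hand, the
terms of $S$ provide $|S|$ different words $X$ with
$\partial_XS\not\equiv0$. One of them satisfies \eqref{good} for all $e$, and
then $W_j=WX$ satisfies \eqref{nonzero} and \eqref{typical}.

To find this word we need $O(1)$ numbers $|\partial_ZA_i|$ for each
candidate. Such a number counts the terms of $A_i$ divisible by a given
monomial. We obtain all of them within the allowed time by listing the
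divisors of the terms of each $A_i$, and sorting them together with the
required monomials.
\smallskip

\noindent
{\sl The case $|S|<|B|/\Lambda$.} \
Here we apply Lemma~\ref{eliminate} and end the round. The lift of a term of
\eqref{leibniz} can be multiplied out in time proportional to the product of
the sizes of its factors. Thus, by the same estimates as above, we can
compute $\Theta$, and then $E$ and the $L_i$, within the allowed time. The
new $\Psi$ is found in constant time.

A form of type (d) comes from an exponent $e$ with
$\beta(e)\ge(4D)^{h+1}$, so by \eqref{key} its size is at most
$|B|/\Lambda$. The same bound holds for $S$. A form of type (b) has degree
less than $h$ and size at most $s$. Hence all new active forms have size at
most $s$, and their labels are smaller than that of $B$, as required.
\smallskip

Finally, a monomial of bounded degree has $O(1)$ factorizations. So every
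coefficient is computed from $O(1)$ earlier ones, and numerators and
denominators stay bounded. The integers compared in \eqref{maximal} and
\eqref{good} have $O(\log s)$ bits. Thus each arithmetic operation takes
constant time.
\end{proof}

\section{A result on tensors}\label{sec:tensor}

\noindent
To avoid multiplying out the input, we need a zero test for forms that are
given implicitly. It is based on the test of Forbes and Shpilka \cite{FS} for
matrices of low rank.

Let $K$ be a finite field. Suppose that each index in $\{1,\dots,N\}$ has a
positive integer weight. For a set $J$ of indices let $\omega(J)$ be its
total weight, and let $K^J\subseteq K^N$ be its coordinate subspace. A
\emph{tensor} of order $h$ is a multilinear map $T\colon(K^N)^h\to K$. Split
the arguments of $T$ into three groups, the last of which has $j$ members,
and fix those in the first group at arbitrary vectors. Form the matrix of
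values whose rows correspond to tuples of unit vectors of $K^J$ in the second
group, and whose columns correspond to tuples of unit vectors of $K^N$ in the
third. We call $T$ \emph{$c$-narrow} if, for all these choices and all $J$,
the matrix has rank at most $c(\omega(J)+1)^j$. Fixing some arguments of $T$
preserves this property.

\begin{theorem}\label{hitting}
For fixed $h$ and $c\ge1$ there is a constant $C$ with the following
property. Let $\sigma\ge1$, let $|K|>C\sigma^{h/4+1/2}$, and let a generator
$\gamma$ of the multiplicative group of $K$ be given. Suppose that each of
the nonempty sets $J_1,\dots,J_h$ is a singleton or has weight at most
$\sigma$. Then there is a set
$\mathcal H\subseteq K^{J_1}\times\dots\times K^{J_h}$ of size
$O(\sigma^{3h/4+1/2})$ such that every $c$-narrow tensor vanishing on
$\mathcal H$ vanishes on the whole product. It can be constructed with
$O(N\sigma^{3h/4+1/2}\log^{O(1)}(2\sigma))$ operations.
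\end{theorem}

\begin{proof}
We use induction on $h$. For $h\le2$ take all tuples of unit vectors; there
are at most $\sigma^h\le\sigma^{3h/4+1/2}$ of them. For $h\ge3$ put
$j=\lfloor h/3\rfloor$ and $a=h-j\le(2h+2)/3$. Partition each of
$J_1,\dots,J_a$ greedily into $O(\sqrt\sigma)$ parts that are singletons or
have weight at most $\sqrt\sigma$. By multilinearity, we may treat separately
each of the $O(\sigma^{a/2})$ choices of parts $I_1,\dots,I_a$.

By induction we have a set $\mathcal P$ for $I_1,\dots,I_a$ with parameter
$\sqrt\sigma$, and a set $\mathcal Q$ for $J_{a+1},\dots,J_h$ with parameter
$\sigma$. Both $3a/8+1/4$ and $3j/4+1/2$ are at most $h/4+1/2$. Hence
\[
L=\max\{|\mathcal P|,|\mathcal Q|\}=O(\sigma^{h/4+1/2}),
\]
and we may assume that $|K|>hL$. By interpolation, find polynomial curves
$u(t)$ and $v(t)$ of degree less than $L$, lying in the respective products
of subspaces, that pass through all points of $\mathcal P$ and $\mathcal Q$.

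Suppose that a $c$-narrow tensor $T$ does not vanish on the product that
belongs to $I_1,\dots,I_a,J_{a+1},\dots,J_h$. Applying the property of
$\mathcal P$ and then that of $\mathcal Q$, we see that $T$ does not vanish
on $\mathcal P\times\mathcal Q$. Thus
\[
G(t,t')=T(u(t),v(t'))
\]
is a nonzero polynomial of total degree less than $hL$. Arguments that belong
to singleton parts are multiples of fixed vectors, and the other parts $I_i$
have total weight at most $a\sqrt\sigma$. So the coefficient matrix of $G$
has rank at most $\rho=\lceil c(a\sqrt\sigma+1)^j\rceil$.

The nonzero coefficients of the lowest homogeneous part of $G$ form the
diagonal of a triangular submatrix, so there are at most $\rho$ of them. The
powers $\gamma^i$ with $0\le i<hL$ are distinct. By the Vandermonde
determinant, this homogeneous part survives the substitution $t'=\gamma^it$
for some $0\le i<\rho$. Therefore $T$ is nonzero at one of the points
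\[
\bigl(u(t),v(\gamma^it)\bigr),\qquad0\le i<\rho,
\]
where $t$ runs over $hL$ fixed elements of $K$. Let $\mathcal H$ consist of
these points for all choices of parts. Its size is
\[
O(\sigma^{a/2}\rho L)=O(\sigma^{h/2+h/4+1/2}).
\]
The bound on the number of operations follows by applying fast interpolation
and multipoint evaluation \cite[Chapter 10]{GG} to each of the $O(N)$
coordinates.
\end{proof}

\section{Nilpotent rings}\label{sec:rings}

\noindent
A finite ring is the direct sum of ideals of prime power size, and the range
of a polynomial is the sum of the ranges of its images over these ideals. So
in the proofs below we may assume that $|R|$ is a power of $p$. Write the
additive group of $R$ as a direct sum of cyclic groups with generators
$g_1,\dots,g_r$, and embed it in $(\Z/q\Z)^r$, where $q=p^\alpha$. For a
polynomial $f$ put $N=rn$ and define $\phi\colon\Z^N\to R$ by
\[
\phi(z)=f\Bigl(\sum_jz_{1j}g_j,\ \dots,\ \sum_jz_{nj}g_j\Bigr).
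\]
Then $\phi$ and $f$ have the same range. Once the Newton expansion
$\phi=\sum_\mu\binom z\mu(\Delta^\mu\phi)(0)$ is known, each of the $|R|$
equations $\phi(z)=b$ is a system of the form \eqref{system}.

Our first statement concerns the setting of \cite[Proposition 4.1]{KS}, where
$O(n^{k|R|})$ evaluations are used.

\begin{proposition}\label{standard}
Fix an arbitrary finite ring $R$, a positive integer $k$ and
$\varepsilon>0$. Let $f$ be a standard polynomial over $R$ in which no
monomial has more than $k$ distinct variables. Then the range of $f$ can be
found in time $O(\|f\|^{1+\varepsilon})$.
\end{proposition}

\begin{proof}
A monomial of $f$ contributes to $\phi$ a function of at most $kr$ integer
variables, with period $q$ in each. On such functions $(1+\Delta_v)^q$ is the
identity, so $\Delta_v^q$ is $p$ times an integer polynomial in $\Delta_v$.
Hence $\Delta_v^{\alpha q}=0$. The Newton expansion of the contribution thus
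has bounded degree and $O(1)$ terms, and it can be computed from $O(1)$
evaluations of the monomial. Adding these expansions, we obtain that of
$\phi$ in time $O(\|f\|)$. Now apply Theorem~\ref{sparse} with
$s=O(\|f\|)$.
\end{proof}

\begin{remark}
The same proof applies to any sum of $s$ functions with values in a fixed
finite abelian $p$-group, each depending on at most $k$ variables from a
fixed finite set. One only has to parametrize that set by residues modulo a
power of $p$. In particular, it covers systems of boundedly many equations,
and the sums over subsets studied in \cite[Theorem 3.1]{KS}.
\end{remark}

\begin{theorem}\label{main}
Let $R$ be a fixed nilpotent ring of size $m>1$ and nilpotency class $\ell$,
and let $f$ be a polynomial over $R$ in $n$ variables. One can find the range
of $f$, and so decide whether $f$ has a root, deterministically in time
\begin{itemize}
\item[(i)] $O(\|f\|^{1+\varepsilon})$ for any fixed $\varepsilon>0$, if $f$
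is standard;
\item[(ii)] $O(\|f\|\,n^{\ell-2})$ for every $f$;
\item[(iii)] $O(\|f\|^{3\ell/4+1})$ for every $f$, if no prime smaller than
$\ell$ divides $m$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $k=\ell-1$.

(i) Monomials with more than $k$ factors vanish. Delete them and apply
Proposition~\ref{standard}.
\smallskip

(ii) Regard $\phi$ as a polynomial of degree at most $k$ in the central
variables $z_{ij}$, with coefficients in $R$. Since
$N^k=O(\|f\|n^{k-1})$, by Theorem~\ref{sparse} it suffices to compute the
Newton expansion of $\phi$ in time $O(\|f\|n^{k-1})$. As in \cite{CGGM}, we
use the method of Baur and Strassen \cite{BS} to obtain all first derivatives
at a point at once.

Evaluate every node of $f$ at the point. Then go from the root to the leaves
and attach an additive map $R\to R$ to each node, starting with the identity.
Suppose that a node has the map $\lambda$. If it is a sum, its children get
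$\lambda$. If it is a negation, its child gets $-\lambda$. If it is a product
whose children have the values $b$ and $b'$, they get
$x\mapsto\lambda(xb')$ and $x\mapsto\lambda(bx)$, respectively. By the
product rule, $\partial\phi/\partial z_{ij}$ is the sum of the values
$\lambda(g_j)$ over the leaves that carry $x_i$. Each map is a table of
constant size, so all this takes time $O(\|f\|)$.

Do this at the $O(n^{k-1})$ nonnegative integer points with coordinate sum at
most $k-1$. The values of $\phi$ determine $(\Delta_W\phi)(0)$ for all words
$W$ of length at most $k-1$. The polynomial $\Delta_v\phi-\partial_v\phi$ has
no terms of degree above $k-2$. Hence for $W$ of length $k-1$ we have
\[
(\Delta_W\Delta_v\phi)(0)=(\Delta_W\partial_v\phi)(0),
\]
which gives the remaining coefficients.
\smallskip

(iii) Now $p>k$. Let $\tilde R$ be the ring of non-commutative integer
polynomials without constant term in $\tilde g_1,\dots,\tilde g_r$, modulo
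the monomials of degree at least $\ell$. It is a free $\Z$-module of finite
rank, and it maps onto $R$. In $f$, replace each constant by a fixed preimage
and each $x_i$ by $\sum_jz_{ij}\tilde g_j$. The coordinates of the result
$\tilde f$ are integer polynomials in $z$ of degree at most $k$. An equation
$\phi(z)=b$ is equivalent to a system \eqref{system} in which the $F_j$ are
fixed affine integer combinations of these coordinates.

Call a polynomial \emph{accessible} if it is obtained from the coordinates of
$\tilde f$ and from rational constants with $O(\log(2\|f\|))$ bits by $O(1)$
operations of the following kinds: sums, products, homogeneous parts and
partial derivatives. We store it as this sequence of operations. It can be
evaluated at an integer point with bounded coordinates in time $O(\|f\|)$.
Indeed, homogeneous parts and derivatives are found by interpolation along
lines, so $O(1)$ evaluations of $\tilde f$ at such points suffice. The
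numbers involved have logarithmic length, because each node of $\tilde f$
expands into $O(\|f\|^k)$ products of at most $k$ leaves.
\smallskip

\noindent
{\sl Claim.} \ Given an accessible form $A$ of degree $h\le k$, one can find
a word $X$ of length $h$ with $\partial_XA\not\equiv0$, or decide that
$A\equiv0$, in time $O(\|f\|^{3\ell/4+1})$.
\smallskip

Let the weight of the variable $z_{ij}$ be the number of occurrences of $x_i$
in $f$. The total weight is $\sigma=O(\|f\|)$. We first show that for every
set $J$ of these variables
\begin{equation}\label{algebra}
A\in\CC[\mathcal G],\qquad|\mathcal G|=O(\omega(J)+1),
\end{equation}
for a set $\mathcal G$ of homogeneous polynomials of positive degree, each of
which is a single variable or does not involve the variables in $J$.

For the coordinates of $\tilde f$ this is Kalorkoti's argument
\cite{Kalorkoti}. The case $J=\emptyset$ is trivial. Otherwise let $I$ be the
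set of those $i$ for which $J$ contains some $z_{ij}$. At most $\omega(J)$
leaves carry a variable $x_i$ with $i\in I$. The subtree that joins them to
the root consists of $O(\omega(J))$ branching nodes and unbranched paths.
Along such a path the value undergoes an affine map, whose $O(1)$
coefficients are polynomials of degree at most $k$ in the $z_{ij}$ with
$i\notin I$. Let $\mathcal G$ consist of their nonconstant homogeneous parts,
together with the $z_{ij}$ for $i\in I$. Property \eqref{algebra} passes to
sums, products and homogeneous parts. It also passes to a derivative in any
complex direction, if we add the nonconstant derivatives of the members of
$\mathcal G$. So it holds for $A$ and for its iterated directional
derivatives.

Let $K$ be a finite field of characteristic $p$, and let $T$ be the tensor
over $K$ whose values at unit vectors are the $\partial_XA\bmod p$. We show
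that $T$ is $c$-narrow for a constant $c$ independent of $K$. Take a
transcendental $\xi\in\CC$ and a surjective homomorphism $\cO[\xi]\to K$.
Choose preimages of the fixed arguments, and let $A'$ be the derivative of
$A$ in these directions. Apply \eqref{algebra} to $A'$. The algebra
$\CC[\mathcal G]$ is closed under differentiation by the variables in $J$,
and its part of degree $j$ has dimension at most $(|\mathcal G|+1)^j$. The
rows of the matrix in question are the images in $K$ of the coefficient lists
of polynomials in this part. The homomorphism cannot increase the rank, so
$T$ is narrow.

Choose $K$ of size $O(\sigma^{k/4+1/2})$, large enough for
Theorem~\ref{hitting}. Exhaustive search finds $K$ and $\gamma$ in time
$|K|^2\log^{O(1)}|K|$. Apply the theorem with every $J_i$ equal to the set of
all variables. To evaluate $T$, expand its arguments in a basis of $K$ over
$\F_p$ and use polarization. This requires $\log^{O(1)}(2\sigma)$ values of
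$A$ at integer points with bounded coordinates. If $T$ is nonzero at a point
of $\mathcal H$, we repeatedly halve the supports of the arguments, keeping
the value nonzero, until we arrive at $X$. Up to logarithmic factors the
total time is $\sigma^{3k/4+3/2}=\sigma^{3\ell/4+3/4}$. This proves the
claim.
\smallskip

Now carry out the rounds of Section~\ref{sec:sparse} with the lifts
$\hat A=A$. In each round choose a leading exponent $a$ with $\beta(a)$
maximal, where $\beta$ is defined in \eqref{weights}. In step $j$ apply the
claim to $\partial_WP_j$. If it gives a word $X$, put $W_j=WX$. Otherwise
apply Lemma~\ref{eliminate} with $S=0$, and remove this zero form. Every $e$
occurring in $P_j$ satisfies $\beta(e)\le\beta(b_j)<(4D)^{h+1}$, so there are
no forms of type (d). Thus all new active forms have smaller degree than $B$.
By Lemma~\ref{terminate}, with the degrees as labels, there are $O(1)$ rounds
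in all. The forms $pE$ and $L_i$ in \eqref{relation} are the homogeneous
parts of $B-\Theta$. Hence all forms and constants that arise are accessible,
and the computation is dominated by $O(1)$ applications of the claim.
\end{proof}

\begin{remark}\label{testsets}
The usual counting argument shows that parts (i) and (ii) go beyond universal
test sets. Put $k=\ell-1$. Some product of $k$ elements of $R$ is nonzero, so
the sums of distinct monomials $x_{i_1}\cdots x_{i_k}$ with
$i_1<\dots<i_k$ define $2^{\binom nk}$ different functions. On a set of fewer
than $\binom nk/\log_2m$ points two of them agree. Their difference vanishes
on that set, but not on $R^n$.
\end{remark}

\begin{remark}\label{open}
One would like to have the bound in (i) for every $f$. We can neither prove
nor disprove this, and it would have a strong consequence already for
$\ell=3$. Let $R=t\F_p[t]/(t^3)$. For $n\times n$ matrices $A,B,C$ over
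$\F_p$, the polynomial
\[
\sum_h\Bigl(\sum_ia_{ih}x_i\Bigr)\Bigl(\sum_jb_{hj}y_j\Bigr)
-\sum_{i,j}c_{ij}x_iy_j
\]
has length $O(n^2)$, and its range is $\{0\}$ exactly when $AB=C$. We would
thus verify matrix products deterministically in time $O(n^{2+\varepsilon})$,
which to our knowledge is an open problem; see \cite{Kunnemann}. We also
leave open whether the assumption on $m$ can be dropped from (iii). Finally,
our improvements concern the exponents only: the constants that come from
Lemma~\ref{terminate} are computable but enormous.
\end{remark}

\end{document}
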